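\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\title[Birational Hilbert schemes in arbitrary Picard rank]{Birational Hilbert schemes of points on K3 surfaces of arbitrary Picard rank}
\author{Claude}
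\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two K3 surfaces have birational Hilbert schemes of points, with no restriction on the Picard rank. From rank two onwards, the Pell's equations of Meachan, Mongardi and Yoshioka are replaced by explicit congruences. In this range we also classify all smooth moduli spaces of sheaves with primitive Mukai vector of positive square up to birational equivalence, and count the birational classes of the fine ones.
\end{abstract}

\maketitle

\section*{Introduction}

Two complex projective K3 surfaces $X$ and $Y$ are derived equivalent exactly when their Hilbert schemes $X^{[n]}$ and $Y^{[n]}$ are \cite{Plo,Bec}. Birationality of the Hilbert schemes is a strictly stronger condition. In Picard rank one it was determined by Meachan, Mongardi and Yoshioka \cite[Theorem 2.2]{MMY}. If $\Pic(X)=\Z H$ and $Y$ is the Fourier--Mukai partner $M_X(r,H,s)$, then $X^{[n]}$ and $Y^{[n]}$ are birational if and only if one of the four forms
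\begin{equation}\label{eq:forms}
\pm\big(sx^2-(n-1)ry^2\big),\qquad \pm\big(rx^2-(n-1)sy^2\big)
\end{equation}
represents $1$. This article settles all the remaining Picard ranks. The same four forms decide the question, but only their values modulo $\det\Pic(X)$ matter.

To be precise, let $N=\Pic(X)$ have rank $\rho\ge2$. On any even lattice we write
\[q(a)=a^2/2,\qquad \disc(a,b)=(a\cdot b)^2-a^2b^2,\]
and we let $d$ be the greatest common divisor of the values of $q$ on $N$. The \emph{prime discriminants} are $-4$, $8$, $-8$ and $(-1)^{(p-1)/2}p$ for $p$ an odd prime. Each prime discriminant $\Delta$ has a Kronecker character $\chi_\Delta$ of conductor $|\Delta|$. For an even lattice $L$, possibly degenerate, put
\begin{equation}\label{eq:D}
\cD(L)=\{\Delta\mid \disc(a,b)\equiv0\text{ or }\Delta \!\!\pmod{4\Delta}\text{ for all }a,b\in L\}.
\end{equation}
The set $\cD_n=\cD(N\oplus\langle2-2n\rangle)$ consists of divisors of $\det N$, and we define
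\[K_n=\{k\in\Z\mid \gcd(k,d)=1\text{ and }\chi_\Delta(k)=1\text{ for all }\Delta\in\cD_n\}.\]
Every Fourier--Mukai partner of $X$ is a fine moduli space $Y=M_X(r,\ell,s)$ whose Mukai vector is \emph{reduced}, in the sense that $r>0$ and each prime dividing both $rs$ and $\det N$ divides $d$. Our main result, Theorem \ref{thm:hilb}, then says that
\[X^{[n]}\text{ and }Y^{[n]}\text{ are birational}\iff\text{one of the forms \eqref{eq:forms} takes a value in }K_n\]
for all $n\ge2$. If the transcendental lattice of $X$ has Hodge isometries other than $\pm1$, the test is applied to two reduced vectors for $Y$ instead of one.

This is deduced from Theorem \ref{thm:moduli}, which gives a complete and explicit set of birational invariants for the moduli spaces $M_X(v)$ with $v$ primitive, $v^2>0$ and $\rho\ge2$. Several things follow. For fixed $X$ and $Y$, birationality of the Hilbert schemes is periodic in $n\ge 2$. There are arbitrarily many non-isomorphic K3 surfaces whose Hilbert schemes are birational for every $n\ge2$. The number of birational classes of Hilbert schemes on the partners of $X$ is an explicit power of two. Finally, if $\rho\ge3$ then every fine moduli space of dimension at least four is birational to a Hilbert scheme, whereas for $\rho=2$ there is a single obstruction (Theorem \ref{thm:count}).

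\subsection*{Earlier work}

In Picard rank one, results close to \cite{MMY} were obtained by Okawa \cite{Oka}, Zuffetti \cite{Zuf} and Beri--Cattaneo \cite{BC}, and Yoshioka \cite{Yos} has shown that the birational maps are induced by Fourier--Mukai transforms and duality. For elliptic K3 surfaces with a section, the algebraic Mukai lattice contains two hyperbolic planes and Eichler's criterion \cite[Proposition 3.3]{GHS} applies. This case is treated by Beckmann \cite{Bec} and Mattei--Meinsma \cite{MaMe}; in particular, fine moduli spaces on such surfaces are birational to Hilbert schemes. These surfaces have no non-trivial partners. On any K3 surface, fine moduli spaces of equal dimension are derived equivalent by a theorem of Zhang \cite{Zha}.

What we need is a substitute for Eichler's criterion when there is just one hyperbolic plane. The passage from local to global by spinor norms and strong approximation is the method of Eichler and Kneser, refined for discriminant forms by Miranda and Morrison \cite{MiMo}; see \cite{Shi} for another application to K3 surfaces. For non-degenerate lattices, the groups in Proposition \ref{prop:spinor} are computed in \cite{MiMo} from normal forms. We give a uniform description with a direct proof. The characters that we attach to Mukai vectors are modelled on Gauss's genus characters. Similar characters occur for Heegner points \cite{GKZ}, and in the work of Franke and Hausmann on components of Hirzebruch--Zagier cycles, see \cite[Chapter V]{vdG}.

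\subsection*{Mukai lattices}

Unless stated otherwise, K3 surfaces are complex and projective. Let $\Lambda=\Lambda_X=\rH^*(X,\Z)$ be the Mukai lattice, so that $q(r,\ell,s)=q(\ell)-rs$. Its algebraic part is $\tN=\Z\oplus N\oplus\Z$ and its transcendental part is $T$. The divisibility $\dv(v)$ of $v\in\tN$ is the positive generator of $v\cdot\tN$, and $v^\perp$ is taken inside $\tN$. For $v$ primitive, $M_X(v)$ is the moduli space of stable sheaves for a generic polarisation, always assumed non-empty. It is fine if and only if $\dv(v)=1$ \cite{MaMe}. We set
\[m=n-1,\qquad v_0=(1,0,-m),\qquad \delta=(1,0,m),\]
so that $X^{[n]}=M_X(v_0)$ and $v_0^\perp=N\oplus\Z\delta$. We use the following known results.
\begin{enumerate}
\item[(T1)] $Y$ is a Fourier--Mukai partner of $X$ if and only if there is a Hodge isometry $\Phi:\Lambda_Y\to\Lambda_X$. If $w\in\tN$ is isotropic, of positive rank and divisibility one, then $Y\simeq M_X(w)$ if and only if $\Phi(0,0,1)=w$ for some such $\Phi$ \cite{Muk,Orl}.
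\item[(T2)] If $v$ and $v'$ are primitive of positive square, then $M_X(v)$ and $M_Y(v')$ are birational if and only if some Hodge isometry $\Lambda_Y\to\Lambda_X$ takes $v'$ to $v$ \cite[Corollary 9.9]{Mar}, \cite[Corollary 1.3]{BM}. By the Torelli theorem for K3 surfaces, this also holds for $v=v'=(1,0,0)$.
\item[(T3)] The group $\rO_{\mathrm{Hdg}}(T)$ of Hodge isometries of $T$ is finite cyclic. It is $\{\pm1\}$ if $\rho$ is odd, or if $\rho<20$ and $X$ is very general among K3 surfaces with Picard lattice $N$; see \cite[Chapter 3]{Huy}.
\end{enumerate}
Expanding the definition gives
\begin{equation}\label{eq:disc}
\disc(a+x\delta,\,b+y\delta)=\disc(a,b)+4m\,q(ya-xb)\qquad(a,b\in N),
\end{equation}
from which $\cD_n$ is easily computed. Clearly $\cD_n\subset\cD(N)$. For $\rho\ge 2$, every $\Delta\in\cD(N)$ divides $\det N$. This is immediate for $\rho=2$. For $\rho\ge3$, an odd $\Delta=\pm p$ forces the pairing on $N$ to have rank at most one modulo $p$, and an even $\Delta$ forces all its values to be even. Note also that $d$ divides every $a\cdot b$ with $a,b\in N$, and hence divides $\det N$.

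\section{Examples in higher Picard rank}

We first show the criterion at work. Section \ref{sec:crit}, where it is proved, does not depend on this section. Recall that every even lattice of signature $(1,\rho-1)$ with $\rho\le11$ is the Picard lattice of a K3 surface \cite[Corollary 2.9 and Remark 2.11]{Mor}.

\subsection{Degree twelve}

The basic example in \cite{MMY} is the partner $M_X(2,H,3)$ of a K3 surface of degree twelve. Let us specialise it.

\begin{prop}\label{prop:12}
Let $2\le\rho\le11$, and let $X$ be a very general K3 surface with Picard lattice $\langle12\rangle\oplus\langle-12\rangle^{\rho-1}$. Let $H$ generate the first summand and put $Y=M_X(2,H,3)$. For $n\ge2$, the Hilbert schemes $X^{[n]}$ and $Y^{[n]}$ are birational if and only if $n$ is divisible by $2$ or $3$.
\end{prop}

\begin{proof}
Here $d=6$ and $(2,H,3)$ is reduced. On $N$, all values of $\disc$ are multiples of $144$, and $144$ occurs. Hence $\cD(N)=\{-3,-4\}$. By \eqref{eq:disc}, we have $\cD_n=\{-3\}$ for $m$ odd and $\cD_n=\{-3,-4\}$ for $m$ even. Accordingly, $K_n$ is $1+6\Z$ or $1+12\Z$. By Theorem \ref{thm:hilb}, we must decide whether $3x^2-2my^2$ or $2x^2-3my^2$ takes a value in $\pm K_n$.

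If $m$ is odd then $2-3m$ is such a value. If $m$ is even then the second form takes only even values. The values of the first which are prime to $6$ are congruent to $-1$ modulo $4$ and to $m$ modulo $3$. So a suitable value exists precisely when $m\equiv-1\pmod3$.
\end{proof}

\begin{rmk}
The table records when $X^{[n]}$ and $Y^{[n]}$ are birational. Its first row is taken from \cite[\S1.1]{MMY}.
\begin{center}\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|*{16}{c|}}\hline
$n$&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\\hline
$\rho=1$&\yes&\yes&\yes&\no&\no&\no&\no&\no&\yes&\no&\yes&\no&\yes&\yes&\no&\no\\\hline
$2\le\rho\le11$&\yes&\yes&\yes&\no&\yes&\no&\yes&\yes&\yes&\no&\yes&\no&\yes&\yes&\yes&\no\\\hline
\end{tabular}
\end{center}
\end{rmk}

\begin{exa}
The degree $130$ example of \cite[\S2]{MMY} survives specialisation. Take $X$ very general with Picard lattice $\langle130\rangle\oplus\langle-130\rangle^{\rho-1}$, where $2\le\rho\le11$, and $Y=M_X(5,H,13)$. Then $5,13\in\cD_n$ for all $n$, while $\chi_5(\pm13)=\chi_{13}(\pm5)=-1$. So $X^{[n]}$ and $Y^{[n]}$ are derived equivalent for every $n$ and birational for none. The range of $\rho$ is optimal, because a K3 surface with $\rho\ge12$ has no non-trivial partners \cite{Muk,HLOY}.
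\end{exa}

\subsection{Many K3s with birational Hilbert schemes}

Under a mild condition on the Picard lattice, the birational class of the Hilbert square carries the same information as the derived category.

\begin{prop}
Suppose that $\rho\ge2$ and $d=1$. Let $n\ge2$ be such that $n-1$ is prime to $\det N$, for instance $n=2$. Then a K3 surface $Y$ is derived equivalent to $X$ if and only if $Y^{[n]}$ is birational to $X^{[n]}$.
\end{prop}

\begin{proof}
Birationality implies derived equivalence by (T1) and (T2). For the converse, let $p$ divide $\det N$ and choose $a\in N$ with $p\nmid q(a)$. Since $\disc(a,\delta)=4mq(a)$ and $p\nmid m$, we get $\cD_n\subset\{-4\}$. Write $Y=M_X(r,\ell,s)$ with a reduced vector. If $-4\in\cD_n$ then $\det N$ is even and so $s$ is odd. In any case one of $\pm s$ lies in $K_n$, and Theorem \ref{thm:hilb} applies.
\end{proof}

In Picard rank one, at most two K3 surfaces can have birational $n$-th Hilbert schemes \cite[\S2.1]{MMY}. In rank two there is no bound, even if we ask for all $n$ at once.

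\begin{prop}\label{prop:many}
For every $k$ there are pairwise non-isomorphic K3 surfaces $Y_1,\dots,Y_k$ of Picard rank two such that $Y_1^{[n]},\dots,Y_k^{[n]}$ are birational for every $n\ge2$, and isomorphic for $n=2$.
\end{prop}

\begin{proof}
Let $p\ge5$ be prime. For $c$ a non-zero square modulo $p$, let $N_c$ be $\Z^2$ with $q=3x(cx+py)$. These lattices lie in one genus: away from $p$ they are all $U(3)$, and at $p$ we may rescale $x$ and $y$. If a primitive isotropic vector $f$ is completed to a basis $e,f$, then $q(e)/3$ modulo $p$ depends only on $\pm f$. For the two isotropic lines of $N_c$ it equals $c$ and $c^{-1}$. So the $N_c$ give at least $(p-1)/4$ isometry classes. Fix $X$ with $N=N_1$. Each $N_c$ is the Picard lattice of a partner $Y$ of $X$ \cite{HLOY}.

For each of these partners, Lemma \ref{lem:reduced} gives a Hodge isometry $\Phi:\Lambda_Y\to\Lambda_X$ with $\Phi(0,0,1)=(r,\ell,s)$ reduced. By Lemma \ref{lem:normal}, the genus of $\Phi(v_0)$ is determined, for all $n$ simultaneously, by two pieces of data at each of the primes $3$ and $p$: whether the prime divides $s$, and the square class of one unit. There are at most $16$ possibilities, so at least $(p-1)/64$ non-isomorphic partners share the same data. By Theorem \ref{thm:moduli}, their Hilbert schemes are birational for all $n\ge2$.

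The ample cone of a Hilbert square is cut out of the interior of its movable cone by hyperplanes orthogonal to classes of square $-10$ \cite[Theorem 5.1]{DM}. Since $5$ is not a square modulo $3$, there is no such class in $N_c\oplus\langle-2\rangle$. Hence our birational Hilbert squares are isomorphic.
\end{proof}

By Corollary \ref{cor:periodic}, no other Picard rank admits even two such surfaces.

\section{Criterion for birationality in higher Picard rank}\label{sec:crit}

From now on $\rho\ge2$, unless stated otherwise. By (T2), we have to describe the orbits of the Hodge isometries of $\Lambda$ on primitive vectors of $\tN$. We do this first over $\Z_p$, writing $L_p=L\otimes\Z_p$.

\subsection{Local spinor norms}

For a non-degenerate quadratic space $V$ over a field $F$ of characteristic zero, let
\[\theta:\rO(V)\to\{\pm1\}\times F^\times/F^{\times2}\]
be the determinant together with the spinor norm. Thus the reflection $\tau_a$ in a vector $a$ has $\theta(\tau_a)=(-1,q(a))$. Put $\Gamma_p=\{\pm1\}\times\Z_p^\times/\Z_p^{\times2}$. The $\chi_\Delta$ with $p\mid\Delta$ are exactly the non-trivial characters of $\Z_p^\times/\Z_p^{\times2}$. For a $\Z_p$-lattice $L$ we define $\cD(L)$ by \eqref{eq:D}, allowing only those $\Delta$ which are divisible by $p$. For a $\Z$-lattice $L$, the set $\cD(L)$ is then the union of the $\cD(L_p)$.

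We begin by recalling a fact from Gauss's genus theory.

\begin{lem}\label{lem:gauss}
Let $p\mid\Delta$ and $t,c\in\Z_p$. Then $\chi_\Delta$ is trivial on all unit values of $x^2+txy+cy^2$ if and only if $t^2-4c\equiv0$ or $\Delta\pmod{4\Delta\Z_p}$.
\end{lem}

\begin{proof}
For $p$ odd, the form is the square of a linear form modulo $p$ if $p\mid t^2-4c$, and represents all of $\mathbb{F}_p^\times$ otherwise. Let $p=2$. If $t$ is odd then the form represents all units, by Hensel's lemma at $(1,0)$. Otherwise it is equivalent to $x^2-ey^2$ with $4e=t^2-4c$, whose odd values modulo $8$ are
\[\begin{array}{c|ccccc}
e\bmod 8&0&2&6&3,4,7&1,5\\\hline
\text{values}&\{1\}&\{1,7\}&\{1,3\}&\{1,5\}&\{1,3,5,7\}.
\end{array}\]
The kernels of $\chi_8$, $\chi_{-8}$, $\chi_{-4}$ are $\{1,7\}$, $\{1,3\}$, $\{1,5\}$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:spinor}
Let $S\subset\Lambda_p$ be a submodule with orthogonal complement $L$. Let $\Sigma(L)$ be the image under $\theta$ of the group of isometries of $\Lambda_p$ fixing $S$ pointwise. Then $\Sigma(L)\subset\Gamma_p$, and:
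\begin{enumerate}
\item for $c\in\Z_p^\times$, we have $(1,c)\in\Sigma(L)$ if and only if $\chi_\Delta(c)=1$ for all $\Delta\in\cD(L)$;
\item $\Sigma(L)$ has an element of determinant $-1$ if and only if $q$ takes a unit value on $L$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the Clifford algebra $C(\Lambda_p)$, in which the square of a vector $a$ is $q(a)$, and its reversal $\gamma\mapsto\gamma^t$. As $\Lambda_p$ is a sum of hyperbolic planes, $C(\Lambda_p)$ is a matrix algebra over $\Z_p$.

\emph{Step 1: lifting isometries.} Let $g\in\rO(\Lambda_p)$ fix $S$. Writing $g$ as a product of $i$ reflections over $\Q_p$, we get $g(z)=(-1)^i\gamma z\gamma^{-1}$, with $\gamma$ a product of $i$ vectors. Since $\gamma$ normalises the matrix algebra $C(\Lambda_p)$, after scaling it is a unit of that algebra. The scalar $\gamma\gamma^t$ then lies in $\Z_p^\times$, and $\theta(g)=((-1)^i,\gamma\gamma^t)\in\Gamma_p$.

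For $z\in S\otimes\Q_p$ we have $z\gamma-(-1)^i\gamma z=0$, and the left side is the contraction of $\gamma$ with the linear form $z\cdot(-)$. Extend a basis of $L$ to a basis of $\Lambda_p$. The coordinate forms of the additional vectors are among these linear forms, so those vectors do not occur in the expansion of $\gamma$ in ordered monomials. That is, $\gamma\in C(L)$.

If $q(L)\subset p\Z_p$, there is a ring homomorphism $C(L)\to\mathbb{F}_p$ killing $L$. It kills all odd elements, so $i$ is even. If instead $q(a)$ is a unit for some $a\in L$, then $\tau_a$ is integral and fixes $S$. This proves (2). For (1), it suffices to show that $\chi_\Delta$ is trivial on the group $\Theta=\{c\mid(1,c)\in\Sigma(L)\}$ exactly when $\Delta\in\cD(L)$.

\emph{Step 2: producing elements of $\Theta$.} For $a,b\in L$ and $x,y\in\Z_p$, the element $\gamma=x+yab$ satisfies
\[\gamma\gamma^t=x^2+(a\cdot b)xy+q(a)q(b)y^2.\]
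The identities $abz+zba=(b\cdot z)a-(a\cdot z)b+(a\cdot b)z$ and $bzb=(b\cdot z)b-q(b)z$ show that $\gamma\Lambda_p\gamma^t\subset\Lambda_p$. If $\gamma\gamma^t$ is a unit, conjugation by $\gamma$ is therefore an isometry of $\Lambda_p$ which fixes $S$ and has $\theta=(1,\gamma\gamma^t)$. By Lemma \ref{lem:gauss}, if $\chi_\Delta$ is trivial on $\Theta$ then $\Delta\in\cD(L)$.

\emph{Step 3: the shape of $q$.} Let $\Delta\in\cD(L)$. We claim that there are $\alpha,\beta\in\Z_p$ and linear forms $\varphi,\psi:L\to\Z_p$ with
\begin{equation}\label{eq:binary}
q\equiv\alpha\varphi^2+\beta\psi^2\pmod\Delta,\qquad -4\alpha\beta\equiv0\text{ or }\Delta\pmod{4\Delta}.
\end{equation}
For $p$ odd, $q$ has rank at most one modulo $p$, and we take $\beta=0$. Let $p=2$. As $4$ divides every $\disc(a,b)$, all products $a\cdot b$ are even.

Suppose first that $\alpha=q(e)$ is odd for some $e\in L$. Then $L=\Z_2e\oplus L'$ orthogonally. On $L'$, the quadratic form $q'=\disc(e,-)/\Delta=-4\alpha q/\Delta$ takes only the values $0$ and $1$ modulo $4$. The difference $q'(a+b)-q'(a-b)$ is twice the bilinear form of $q'$. Being even, it must be divisible by $4$. So $q'$ is linear modulo $2$, and $q'\equiv\psi^2\pmod4$ for a linear lift $\psi$. This gives \eqref{eq:binary} with $\beta=-\Delta/(4\alpha)$.

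Suppose now that $q$ is even on $L$. Then $\disc(a,b)\equiv(a\cdot b)^2\pmod{16}$. Since $\disc(a,b)\not\equiv4\pmod{16}$, we have $4\mid a\cdot b$. So $q/2$ is linear modulo $2$, and $q\equiv2\varphi^2\pmod4$ for a linear lift $\varphi$. This settles $\Delta=-4$. If $\Delta=\pm8$ then $\disc(a,b)$, being divisible by $16$, is divisible by $32$. This says that $(a\cdot b)/4\equiv\varphi(a)\varphi(b)\pmod2$. Hence $(q-2\varphi^2)/4$ is linear modulo $2$, and $q\equiv2\varphi^2+4\psi^2\pmod8$ for a linear lift $\psi$. The claim is proved.

\emph{Step 4: bounding $\Theta$.} Let $C'$ be the Clifford algebra of $\alpha x^2+\beta y^2$ over $\Z_p/\Delta\Z_p$, with generators $e_1,e_2$. By \eqref{eq:binary}, the map $a\mapsto\varphi(a)e_1+\psi(a)e_2$ extends to a homomorphism $C(L)\to C'$ which respects parity and reversal. An even $\gamma$ as in Step 1 maps to some $x+ye_1e_2$. Thus $\gamma\gamma^t\equiv x^2+\alpha\beta y^2\pmod\Delta$, and $\chi_\Delta(\gamma\gamma^t)=1$ by Lemma \ref{lem:gauss}.
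\end{proof}

\subsection{The genus of a Mukai vector}

Let $G\subset\rO(\Lambda)$ and $G_p\subset\rO(\Lambda_p)$ be the subgroups fixing $T$ pointwise, and let $G'$ and $G_p'$ be the kernels of $\theta$ on them. Restriction identifies $G_p$ with the group of isometries of $\tN_p$ acting trivially on $\tN_p^\vee/\tN_p$. For $a\in N_p$ and $c\in\Z_p^\times$, it contains
\begin{align*}
E_a(r,\lambda,s)&=(r,\ \lambda+ra,\ s+\lambda\cdot a+rq(a)),& \sigma(r,\lambda,s)&=(s,\lambda,r),\\
E'_a(r,\lambda,s)&=(r+\lambda\cdot a+sq(a),\ \lambda+sa,\ s),& h_c(r,\lambda,s)&=(cr,\lambda,s/c).
\end{align*}
Over $\Q_p$ we have $E_a=E_{a/2}^2$, so $E_a$ and $E_a'=\sigma E_a\sigma$ lie in $G_p'$. From $\sigma=\tau_{(1,0,-1)}$ and $h_c=\tau_{(c,0,-1)}\sigma$ we get $\theta(\sigma)=(-1,1)$ and $\theta(h_c)=(1,c)$. In particular $\theta(G_p)=\Gamma_p$. The spinor norm of an element of $G$ has even valuation at every prime, so
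\begin{equation}\label{eq:G}
G=G'\cdot\{1,\ h_{-1},\ \sigma,\ h_{-1}\sigma\}.
\end{equation}

\begin{dfn}\label{dfn:genus}
Let $v\in\tN$ be primitive and write $v/\dv(v)=(r,\lambda,s)$, so that $r,s\in\Z$ and $\lambda\in N^\vee$. Let $P(v)$ be the set of primes which divide $d$, $r$ and every element of $\lambda\cdot N$. For $\Delta\in\cD(v^\perp)$, divisible by the prime $p$, put
\[\chi_\Delta(v)=\begin{cases}
\chi_\Delta(r)&\text{if }p\nmid r,\\
\chi_\Delta(s)&\text{if }p\mid r\text{ and }p\mid d,\\
\chi_\Delta(sq(a))&\text{if }p\mid r\text{ and }p\nmid d,\text{ where }a\in N\text{ has }p\nmid q(a).
\end{cases}\]
The \emph{genus} of $v$ consists of the square $v^2$, the class of $\lambda$ in $N^\vee/N$, the set $P(v)$ and the numbers $\chi_\Delta(v)$ for $\Delta\in\cD(v^\perp)$.
\end{dfn}

The first two items are the invariants in Eichler's criterion. The next proof shows that they determine $\cD(v^\perp)$, and that $\chi_\Delta(v)$ is a sign which does not depend on $a$.

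\begin{prop}\label{prop:local}
Two primitive vectors $v,v'\in\tN$ have the same genus if and only if $v'\in G_p'v$ for every prime $p$.
\end{prop}

\begin{proof}
Both conditions imply that the squares and the classes in $N^\vee/N$ agree, so we assume this. The divisibility is the order of that class. Therefore $v/\dv(v)$ and $v'/\dv(v')$ both lie in
\[\Omega_p=\{u\in v/\dv(v)+\tN_p\mid q(u)=q(v)/\dv(v)^2,\ u\cdot\tN_p=\Z_p\},\]
on which $G_p$ acts. The condition $p\in P(u)$ and the characters $\chi_\Delta(u)$ with $p\mid\Delta$ make sense for any $u=(r,\lambda,s)\in\Omega_p$. We show that they classify the $G_p'$-orbits.

\emph{Step 1: $G_p$ is transitive on $\Omega_p$.} One of $r$, $s$ or some $\lambda\cdot a$ is a unit. Applying $\sigma$ or $E_a'$ if necessary, we can make $r$ a unit. If $u_1=(r_1,\lambda_1,s_1)$ and $u_2=(r_2,\lambda_2,s_2)$ lie in $\Omega_p$ and $r_1,r_2$ are units, then
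\[u_2=E_{(\lambda_2-\lambda_1)/r_2}\,h_{r_2/r_1}u_1,\]
because the first two coordinates and the squares agree. This proves transitivity. In particular, $\cD(u^\perp)$ and $\Sigma(u^\perp)$ do not depend on $u$. The stabiliser of $u$ in $G_p$ has image $\Sigma(u^\perp)$ under $\theta$, so Proposition \ref{prop:spinor}(1) also gives
\begin{equation}\label{eq:unit}
u_2\in G_p'u_1\iff\chi_\Delta(r_1)=\chi_\Delta(r_2)\text{ for all }\Delta\in\cD(u^\perp).
\end{equation}

\emph{Step 2: if $p\mid r$ and $\lambda\cdot N_p=\Z_p$, then $\cD(u^\perp)$ is empty.} Choose $a$ with $\lambda\cdot a=1$. The vectors $(1,sa,0)$ and $(0,ra,1)$ lie in $u^\perp$, and the value of $\disc$ on them is the unit $1-4rsq(a)$. It follows that the arguments of $\chi_\Delta$ in Definition \ref{dfn:genus} are always units.

\emph{Step 3: if $p\notin P(u)$, then $G_p'u$ contains a vector whose first coordinate $r_1$ is a unit with $\chi_\Delta(r_1)=\chi_\Delta(u)$ for all $\Delta\in\cD(u^\perp)$.} If $p\nmid r$, take $u$ itself. If $p\mid r$ and $p\nmid sd$, take any $a\in N$ with $p\nmid q(a)$. The element $h_{q(a)}\sigma\tau_a$ lies in $G_p'$ and produces the first coordinate $sq(a)$. In the remaining case $p$ divides $r$ and $sd$. Then some $\lambda\cdot a$ is a unit: this follows from $u\cdot\tN_p=\Z_p$ if $p\mid s$, and from $p\notin P(u)$ if $p\mid d$. Now $E_a'u$ has unit first coordinate, and by Step 2 there are no characters to check.

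\emph{Step 4: if $p\in P(u)$, then no vector of $G_p'u$ has unit first coordinate.} Here $s$ is a unit. If such a vector existed then, by Step 1, an element of determinant $1$ would take it to $\sigma u$. So an element of $G_p$ of determinant $-1$ would fix $u$. However, any $(x,b,y)\in u^\perp$ satisfies $xs=\lambda\cdot b-yr\equiv0\pmod p$. Hence $p\mid x$, and $p$ divides $q(x,b,y)=q(b)-xy$. This contradicts Proposition \ref{prop:spinor}(2).

By Steps 3 and 4, the condition $p\in P(u)$ is constant on $G_p'$-orbits. Where it fails, Step 3 and \eqref{eq:unit} show that the characters are well defined and classify the orbits. Where it holds, the same follows by applying \eqref{eq:unit} to the vectors $\sigma u$, since $\sigma$ normalises $G_p'$.
\end{proof}

To globalise, we need two classical facts about a non-degenerate quadratic space $W$ of dimension at least three. First, $\theta$ is surjective on $\rO(W)$ if the field is $\Q_p$, or if the field is $\Q$ and $W$ is indefinite \cite[91:6 and 101:8]{OM}. Second, in the latter case strong approximation holds: $\Spin(W)(\Q)$ is dense in $\Spin(W)(\bA_f)$, where $\bA_f$ denotes the finite adeles \cite[Theorem 7.12]{PR}.

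Put $V=\tN\otimes\Q$. Let $\mathcal{K}\subset\Spin(V)(\bA_f)$ be the product of the preimages of the groups $G_p$. It is a compact open subgroup, and its factor at $p$ maps onto $G_p'$.

\begin{prop}\label{prop:global}
Let $v\in\tN$ be primitive. Assume that $v^2>0$, or that $v^2=0$ and $\rho\ge3$. Then the primitive vectors with the same genus as $v$ form a single $G'$-orbit.
\end{prop}

\begin{proof}
The genus is $G'$-invariant by Proposition \ref{prop:local}. Conversely, let $v'$ have the same genus as $v$. Let $W$ be a complement to the radical in $v^\perp\otimes\Q$. Its signature is $(1,\rho)$ if $v^2>0$ and $(1,\rho-1)$ if $v^2=0$, so it is indefinite of dimension at least three. By Witt's theorem, an element of $\rO(V)$ takes $v$ to $v'$. Composing with an element of $\rO(W)$ makes $\theta$ trivial, so there is $g\in\Spin(V)(\Q)$ with $gv=v'$. By Proposition \ref{prop:local}, there is also $k\in\mathcal{K}$ with $kv=v'$.

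The stabiliser $J$ of $v$ in $\Spin(V)$ is $\Spin(W)$ if $v^2>0$, and the semidirect product of $\Spin(W)$ with a vector group if $v^2=0$. In both cases $J(\Q)$ is dense in $J(\bA_f)$. Since $g^{-1}k\in J(\bA_f)$, we can write $g^{-1}k=jk'$ with $j\in J(\Q)$ and $k'\in\mathcal{K}$. Then $gj=kk'^{-1}$ is a rational point lying in $\mathcal{K}$. Its image belongs to $G'$ and takes $v$ to $v'$.
\end{proof}

By (T3), the group of Hodge isometries of $\Lambda$ modulo $G$ is cyclic, of some finite order $\nu$. Fix a Hodge isometry $g_0$ which generates it. If $\rO_{\mathrm{Hdg}}(T)=\{\pm1\}$, we take $g_0=-1$.

\begin{thm}\label{thm:moduli}
Let $X$ and $Y$ be K3 surfaces, with $X$ of Picard rank at least two, and let $v$ and $v'$ be primitive Mukai vectors of positive square on $X$ and $Y$. If there is no Hodge isometry $\Phi:\Lambda_Y\to\Lambda_X$, then $M_X(v)$ and $M_Y(v')$ are not birational. Otherwise fix any such $\Phi$. Then they are birational if and only if $\Phi(v')$ has the same genus as one of
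\[(r,\ell,s),\quad(-r,\ell,-s),\quad(s,\ell,r),\quad(-s,\ell,-r),\]
where $(r,\ell,s)=g_0^iv$ for some $0\le i<\nu$.
\end{thm}

\begin{proof}
By \eqref{eq:G}, the orbit of $v$ under the Hodge isometries of $\Lambda$ is the union of the $G'$-orbits of the listed vectors. Now apply (T2) and Proposition \ref{prop:global}.
\end{proof}

In Picard rank one $v^\perp$ is binary and strong approximation fails, so this argument does not apply there.

\subsection{Hilbert schemes}

Let $v\in\tN$ have divisibility one and $q(v)=m$. By Step 1 in the proof of Proposition \ref{prop:local}, we can write $v=g_pv_0$ with $g_p\in G_p$ for each $p$. Put $\Sigma_p=\Sigma((v_0^\perp)_p)$ and
\[\epsilon(v)=(\theta(g_p))_p\in A_n:=\prod_p\Gamma_p/\Sigma_p.\]
The group $A_n$ is killed by two, and we write it additively. By Proposition \ref{prop:local}, two such vectors have the same genus if and only if they have the same $\epsilon$. A Hodge isometry $g$ of $\Lambda$ normalises $G_p$, and $gv=(gg_pg^{-1})gv_0$. Hence
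\begin{equation}\label{eq:translate}
\epsilon(gv)=\epsilon(v)+\epsilon(gv_0).
\end{equation}

Recall that an isotropic vector $(r,\ell,s)\in\tN$ of divisibility one is \emph{reduced} if $r>0$ and every prime dividing both $rs$ and $\det N$ divides $d$.

\begin{lem}\label{lem:reduced}
The $G$-orbit of an isotropic vector of divisibility one contains a reduced vector.
\end{lem}

\begin{proof}
Let $\Pi$ be a non-empty finite set of primes not dividing $d$, containing all such primes which divide $\det N$. For $p\in\Pi$, choose $a_p\in N$ with $p\nmid q(a_p)$. We apply $E_a'$, $E_b'$ and $E_c$ in turn. The classes $a,b,c\in N$ are chosen by the Chinese remainder theorem, and are zero modulo $p\in\Pi$ unless specified otherwise.

At the primes dividing both $r$ and $s$, take $\ell\cdot a\not\equiv0$. After this step no $p\in\Pi$ divides both. Next, at the primes not dividing $s$, take $\ell+sb\equiv a_p$. At the others, take $\ell+rc\equiv a_p$. The resulting vector has $rs=q(\ell)$ prime to every $p\in\Pi$. In particular $r\ne0$, and we apply $h_{-1}$ if $r<0$.
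\end{proof}

\begin{lem}\label{lem:normal}
Let $\Phi:\Lambda_Y\to\Lambda_X$ be a Hodge isometry with $\Phi(0,0,1)=(r,\ell,s)$. If $p\nmid s$ then $\Phi(v_0)\in G_p'(1/s,0,-ms)$. If $p\nmid r$ then $\Phi(v_0)\in G_p'(-mr,0,1/r)$. If $(r,\ell,s)$ is reduced and $p\mid\det N$, at least one of these cases occurs.
\end{lem}

\begin{proof}
Put $w=\Phi(0,0,1)$ and $w^*=\Phi(1,0,0)$, so that $\Phi(v_0)=w^*-mw$. If $p\nmid s$, then $E'_{-\ell/s}$ takes $w$ to $(0,0,s)$. As $w\cdot w^*=-1$, it takes $w^*$ to an isotropic vector $(1/s,\ell',s')$. Next, $E_{-s\ell'}$ fixes the former vector and takes the latter to $(1/s,0,0)$. The case $p\nmid r$ is symmetric. Finally, if $w$ is reduced, a prime dividing $r$, $s$ and $\det N$ would divide $d$ and hence $\dv(w)$.
\end{proof}

\begin{thm}\label{thm:hilb}
Let $X$ be a K3 surface of Picard rank $\rho\ge2$ and let $n\ge2$. For a K3 surface $Y$, the Hilbert schemes $X^{[n]}$ and $Y^{[n]}$ are birational if and only if $Y\simeq M_X(r,\ell,s)$ for a reduced vector $(r,\ell,s)$ such that
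\begin{equation}\tag{$*$}\label{eq:star}
sx^2-(n-1)ry^2\quad\text{or}\quad rx^2-(n-1)sy^2\quad\text{takes a value in }\pm K_n.
\end{equation}
More precisely, let $Y\simeq M_X(w_0)$ for any reduced vector $w_0$.
\begin{enumerate}
\item If $\rO_{\mathrm{Hdg}}(T)=\{\pm1\}$, they are birational if and only if $w_0$ satisfies \eqref{eq:star}.
\item In general, let $w_1$ be any reduced vector in $Gg_0w_0$. They are birational if and only if $w_0$ or $w_1$ satisfies \eqref{eq:star}.
\end{enumerate}
If $\rho\ge3$, all of this holds for $n=1$ as well.
\end{thm}

\begin{proof}
Let $\Phi:\Lambda_Y\to\Lambda_X$ be a Hodge isometry such that $\Phi(0,0,1)=(r,\ell,s)$ is reduced, except that we do not require $r>0$. Put $u=\Phi(v_0)$ and $F=sx^2-mry^2$. We claim that
\begin{equation}\label{eq:claim}
\epsilon(u)=0\iff F\text{ takes a value in }K_n.
\end{equation}
The left side says that $u$ has the genus of $v_0$. This means that $P(u)$ is empty and $\chi_\Delta(u)=1$ for all $\Delta\in\cD_n$. Only primes $p\mid\det N$ are involved, and we read off the invariants of $u$ at such a prime from Lemma \ref{lem:normal}.
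\begin{itemize}
\item If $p\nmid s$, then $p\notin P(u)$, and $\chi_\Delta(u)=\chi_\Delta(F(1,0))$ for $p\mid\Delta$.
\item If $p\mid s$ and $p\nmid m$, then $p\notin P(u)$, and $\chi_\Delta(u)=\chi_\Delta(F(0,1))$ for $p\mid\Delta$.
\item If $p\mid s$ and $p\mid m$, then $p\mid d$, so $p\in P(u)$. In this case $p$ divides every value of $F$.
\end{itemize}
In the first two cases the indicated value of $F$ is prime to $p$. Moreover,
\[F(x,y)F(x',y')=(sxx'+mryy')^2-mrs\,(xy'+x'y)^2,\]
and $4mrs=\disc(\ell,\delta)$. By Lemma \ref{lem:gauss}, each $\chi_\Delta$ with $\Delta\in\cD_n$ is therefore constant on the values of $F$ prime to $\Delta$. Now \eqref{eq:claim} follows from the Chinese remainder theorem.

By (T1) and (T2), we may assume that $Y$ is a partner of $X$. Vectors $w_0$ and $w_1$ as in (2) exist by Lemma \ref{lem:reduced}. Choose a Hodge isometry $\Phi_0$ with $\Phi_0(0,0,1)=w_0$, and $\Phi_1\in Gg_0\Phi_0$ with $\Phi_1(0,0,1)=w_1$. By (T2) and Proposition \ref{prop:global}, the Hilbert schemes are birational if and only if $\epsilon(gg_0^i\Phi_0v_0)=0$ for some $g\in G$ and some $i$. By \eqref{eq:translate}, only the parity of $i$ matters. By \eqref{eq:G}, the condition thus becomes
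\[\epsilon(g\Phi_jv_0)=0\quad\text{for some }j\in\{0,1\}\text{ and }g\in\{1,h_{-1},\sigma,h_{-1}\sigma\}.\]
Applying \eqref{eq:claim} to the four isometries $g\Phi_j$ gives exactly the four forms \eqref{eq:forms} of $w_j$. This proves (2), and with it the first assertion, since $Y\simeq M_X(w_1)$. If $g_0=-1$ and $w_0=(r,\ell,s)$, we can take $w_1=(r,-\ell,s)$, which gives (1).
\end{proof}

\begin{cor}\label{cor:periodic}
Let $X$ and $Y$ be K3 surfaces, with $X$ of any Picard rank $\rho$.
\begin{enumerate}
\item If $\rho\ge2$ and $n\ge2$, then whether $X^{[n]}$ and $Y^{[n]}$ are birational depends only on $n$ modulo $\det N$.
\item If $\rho\ne2$ and $n\equiv1\pmod{\det N}$, then they are birational if and only if $X\simeq Y$.
\end{enumerate}
\end{cor}

\begin{proof}
Both $d$ and the elements of $\cD(N)$ divide $\det N$. By \eqref{eq:disc}, the set $\cD_n$ and the condition \eqref{eq:star} therefore depend only on $n$ modulo $\det N$. This proves (1). For $\rho\ge3$ we obtain (2) by comparing with $n=1$. For $\rho=1$, we have $\det N=2rs$ in \eqref{eq:forms}. If this divides $n-1$ and one of the forms represents $1$, then $r=1$ or $s=1$, and $Y\simeq X$.
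\end{proof}

\begin{rmk}
Non-projective K3 surfaces give nothing new. Here $q\le0$ on $N$. If the Douady spaces $X^{[n]}$ and $Y^{[n]}$ are bimeromorphic and $n\ge2$, then \cite[Corollary 9.9]{Mar} gives a Hodge isometry $\Phi$ with $\Phi(v_0)=v_0$. The vector $\Phi(0,0,1)=(r,\ell,s)$ has $s=rm+1$ and $rs=q(\ell)\le0$, so $s=1$ or $r=-1$. The isometries $E_a$, $E_a'$, $\sigma$ and $h_{-1}$ then move it to $(0,0,1)$, and $X\simeq Y$ by the Torelli theorem.
\end{rmk}

\subsection{Counting birational classes}

Let $n\ge2$. By Proposition \ref{prop:spinor}, we have $|A_n|=2^\kappa$, where
\[\kappa=\#\cD_n+\#\{p\text{ prime}\mid p\text{ divides }\gcd(d,n-1)\}-\begin{cases}1&\text{if }\{-4,8,-8\}\subset\cD_n,\\0&\text{otherwise.}\end{cases}\]
Let $\Xi_n\subset A_n$ be generated by $\epsilon(g_0v_0)$ and the diagonal images of $(1,-1)$ and $(-1,1)$. It has order at most $8$, and the first generator is redundant when $g_0=-1$.

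If $\rho=2$, put $D=|\det N|$, fix $a\in N$ with $q(a)\ne0$, and write $(\ ,\ )_p$ for the Hilbert symbol. We call the pair $(X,n)$ \emph{exceptional} if $\rho=2$ and all of the following hold:
\begin{itemize}
\item $D$ is not a square;
\item when the discriminant of the field $\Q(\sqrt D)$ is written as a product of coprime prime discriminants, every factor lies in $\cD_n$;
\item $(-mq(a),D)_p=1$ for every prime $p$ which divides $d$ but not $m$.
\end{itemize}

\begin{thm}\label{thm:count}
Let $X$ be a K3 surface of Picard rank at least two and let $n\ge2$. The fine moduli spaces of sheaves on $X$ of dimension $2n$ fall into $2^\kappa/|\Xi_n|$ birational classes.
\begin{enumerate}
\item If $(X,n)$ is not exceptional, for instance if $\rho\ge3$, then each class contains $Y^{[n]}$ for some Fourier--Mukai partner $Y$ of $X$.
\item If $(X,n)$ is exceptional, then exactly half of the classes do.
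\end{enumerate}
\end{thm}

\begin{proof}
We use strong approximation in the following form. Let $c\in\Q^\times$, and let $x_p\in\rO(V\otimes\Q_p)$ satisfy $\theta(x_p)=(1,c)$ for all $p$ and $x_p\in G_p$ for almost all $p$. Then
\begin{equation}\label{eq:approx}
\text{there is }g\in\rO(V)\text{ with }g\in G_p'x_p\text{ for all }p.
\end{equation}
Indeed, $(x_ph_c^{-1})_p$ lifts to some $y\in\Spin(V)(\bA_f)$. The open set $\mathcal{K}y$ contains a rational point, and we multiply its image on the right by $h_c$.

Any element of $A_n$ is represented by $(\theta(g_p))_p$ with $g_p\in G_p$ and $g_p=1$ for almost all $p$. Since $v_0^\perp$ has rank at least three, there are $f_p\in\rO(v_0^\perp\otimes\Q_p)$ with $\theta(f_p)=\theta(g_p)$, almost all trivial. Apply \eqref{eq:approx} to $x_p=g_pf_p$. The vector $v=gv_0$ lies in $G_p'g_pv_0$ for all $p$. It is therefore integral of divisibility one, and $\epsilon(v)$ is the given element. So $\epsilon$ is surjective. Every $G$-orbit of non-zero vectors contains one of positive rank. Hence (T2), Proposition \ref{prop:global} and \eqref{eq:translate} identify the set of birational classes with $A_n/\Xi_n$.

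The class of $v$ contains a Hilbert scheme if and only if
\begin{equation}\label{eq:split}
v=w^*-mw\quad\text{for isotropic }w,w^*\in\tN\text{ with }w\cdot w^*=-1.
\end{equation}
This follows from (T2), because the complement of such a hyperbolic plane in $\Lambda$ is the second cohomology of a partner of $X$. In the construction above, \eqref{eq:split} holds whenever all $f_p$ lie in $\rO(N\otimes\Q_p)$, since $g(1,0,0)$ and $g(0,0,1)$ are then integral. For $\rho\ge3$ we can always choose the $f_p$ in this way.

Now let $\rho=2$. The spinor norms of rotations of $N\otimes\Q_p$ are the norms from $\Q_p(\sqrt D)$. So $\theta(\rO(N\otimes\Q_p))$ is the kernel of the character $\eta_p$ given by
\[\eta_p(1,c)=(c,D)_p,\qquad\eta_p(-1,c)=(cq(a),D)_p.\]
Almost all $\eta_p$ are trivial on $\Gamma_p$, so their product is a character $\eta$ of $\prod_p\Gamma_p$. We claim that the values of $\epsilon$ on vectors satisfying \eqref{eq:split} form the image of $\ker\eta$ in $A_n$.

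Suppose that \eqref{eq:split} holds. An element of $G_p$ takes $w$ to $(0,0,1)$, by Step 1 in the proof of Proposition \ref{prop:local}, and a suitable $E_b$ then takes the image of $w^*$ to $(1,0,0)$. So some $g_p\in G_p$ takes the pair $(1,0,0),(0,0,1)$ to $w^*,w$. By Witt's theorem, some $g\in\rO(V)$ does the same. Then $g^{-1}g_p\in\rO(N\otimes\Q_p)$. As $D>0$, Hilbert reciprocity gives $\prod_p\eta_p(\theta(g_p))=\prod_p\eta_p(\theta(g))=1$.

Conversely, let $g_p\in G_p$ be almost all trivial, with $\prod_p\eta_p(\theta(g_p))=1$. By the existence theorem for rational numbers with given Hilbert symbols \cite[Chapter III, Theorem 4]{Ser}, there is $c\in\Q^\times$ with $(c,D)_p=\eta_p(\theta(g_p))$ for all $p$. Hence there are $f_p\in\rO(N\otimes\Q_p)$ with $\theta(g_pf_p)=(1,c)$. For almost all $p$ we can take $f_p\in G_p$, by Proposition \ref{prop:spinor}(1) with $L=N_p$. Applying \eqref{eq:approx} to $x_p=g_pf_p$ proves the claim.

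The image of $\ker\eta$ has index two if $\eta$ is non-trivial and trivial on every $\Sigma_p$. Otherwise it is all of $A_n$. On $\Z_p^\times$, the character $(-,D)_p$ is trivial when $p$ is unramified in $\Q(\sqrt D)$. When $p$ ramifies it is $\chi_\Delta$, where $\Delta$ is the factor at $p$ of the field discriminant. Thus $\eta$ is non-trivial exactly when the first condition for being exceptional holds. By Proposition \ref{prop:spinor}(1), it is trivial on the elements of determinant $1$ in all $\Sigma_p$ exactly when the second holds.

Given this, it suffices to test one element of determinant $-1$ in each $\Sigma_p$. If $p\nmid d$, we can use a reflection in a vector of $N$, on which $\eta_p$ is trivial. If $p$ divides $d$ and $m$, there is no such element. If $p\mid d$ and $p\nmid m$, we use $\theta(\tau_\delta)=(-1,-m)$ and obtain the third condition.
\end{proof}

\begin{exa}
Let $N$ have Gram matrix $\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)$, with first basis vector $H$, and let $n=6$. Then $D=5$, $d=1$ and $\cD_6=\{5\}$, so $(X,6)$ is exceptional and $|A_6|=2$. The vector $v=(2,H,-2)$ has square $10$, divisibility one and $\chi_5(v)=-1$. Hence the fine moduli space $M_X(v)$ is not birational to the Hilbert scheme of any K3 surface, although it is derived equivalent to $X^{[6]}$ by \cite{Zha}.
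\end{exa}

\begin{thebibliography}{HLOY04}

\bibitem[BM14]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[Bec23]{Bec} T. Beckmann, \emph{Derived categories of hyper-K\"ahler manifolds: extended Mukai vector and integral structure}, Compos. Math. 159 (2023).

\bibitem[BC20]{BC} P. Beri and A. Cattaneo, \emph{On birational transformations of Hilbert schemes of points on K3 surfaces}, arXiv:2005.05187.

\bibitem[DM19]{DM} O. Debarre and E. Macr\`i, \emph{On the period map for polarized hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019).

\bibitem[vdG88]{vdG} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[GHS09]{GHS} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

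\bibitem[GKZ87]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. 278 (1987).

\bibitem[HLOY02]{HLOY} S. Hosono, B. H. Lian, K. Oguiso and S.-T. Yau, \emph{Fourier--Mukai number of a K3 surface}, arXiv:math/0202014.

\bibitem[Huy16]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Mar11]{Mar} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer, 2011.

\bibitem[MM24]{MaMe} D. Mattei and R. Meinsma, \emph{Obstruction classes for moduli spaces of sheaves and Lagrangian fibrations}, arXiv:2404.16652.

\bibitem[MMY18]{MMY} C. Meachan, G. Mongardi and K. Yoshioka, \emph{Derived equivalent Hilbert schemes of points on K3 surfaces which are not birational}, arXiv:1802.00281.

\bibitem[MM09]{MiMo} R. Miranda and D. R. Morrison, \emph{Embeddings of integral quadratic forms}, manuscript, 2009.

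\bibitem[Mor84]{Mor} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem[Muk87]{Muk} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces. I}, in Vector bundles on algebraic varieties, Oxford University Press, 1987.

\bibitem[Oka21]{Oka} S. Okawa, \emph{An example of birationally inequivalent projective symplectic varieties which are D-equivalent and L-equivalent}, Math. Z. 297 (2021).

\bibitem[O'M63]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Orl97]{Orl} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Plo07]{Plo} D. Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem[Ser73]{Ser} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

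\bibitem[Shi16]{Shi} I. Shimada, \emph{Connected components of the moduli of elliptic K3 surfaces}, arXiv:1610.04706.

\bibitem[Yos26]{Yos} K. Yoshioka, \emph{Birational maps of moduli spaces of stable sheaves on a K3 surface induced by Fourier--Mukai transforms}, arXiv:2610.19437.

\bibitem[Zha25]{Zha} R. Zhang, \emph{A twisted derived category of hyper-K\"ahler varieties of $K3^{[n]}$-type}, arXiv:2502.02143.

\bibitem[Zuf18]{Zuf} R. Zuffetti, \emph{Strongly ambiguous Hilbert squares of projective K3 surfaces with Picard number one}, arXiv:1807.06936.

\end{thebibliography}
\end{document}
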